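# Half-Metallic Surfaces of Arbitrary Orientation in the Heusler Alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using symmetry arguments and operator inequalities I derive conditions under which a Heusler surface of any orientation and roughness is 100% spin-polarised at the Fermi level. Under two assumptions on the symmetry of the bulk levels, the minority gap of the full-Heusler alloys X₂YZ cannot be ionic: its symmetry index is that of one occupied orbital per X–X bond. For a class of Hamiltonians containing such orbitals I prove that the gap survives on every surface whose broken bonds lie below an explicit threshold, for arbitrarily strong hybridisation with the empty orbitals. In the minimal model of this class the threshold is sharp, (001) is the most tolerant of all orientations and (111) the least. A Slater–Pauling rule for arbitrary shapes follows. Without fitting, it requires 3.22 $\mu_B$ at the CrAl terminated Co₂CrAl(001) surface, against a published *ab-initio* value of 3.10 $\mu_B$.

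## 1. Introduction

Spin injection and tunnel magnetoresistance depend on the outermost layers of a magnetic electrode. A half-metal is therefore most useful if its minority gap persists up to its boundary. The main candidates are the half-Heusler alloys XYZ, such as NiMnSb [1], and the full-Heusler alloys X₂YZ, such as Co₂MnSi. They have 9 and 12 occupied minority bands, respectively, so that $Z_t$ valence electrons give a moment of $Z_t-18$ or $Z_t-24$ Bohr magnetons [2].

Galanakis [3] calculated twelve (001) surfaces of six of these compounds. Only CrAl terminated Co₂CrAl remained nearly half-metallic, with a polarisation of 84%. Later calculations reached 100% for this surface [4] and for the pure Mn termination of Co₂MnSi(001) [5]. A half-metallic NiMnSb/CdS interface has also been predicted [6], and Jourdan *et al.* measured 93% on Co₂MnSi films [7].

Each of these calculations concerns one ordered structure and leaves open the effect of steps, islands or a change of orientation. The closest general result known to me is the gap theorem of Butler *et al.* [8]. It states that if orbitals of energy $E_A$ couple only to orbitals of energy $E_B$, no state lies between these two energies.

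Here I treat all surfaces at once. Theorem 1 shows that no such division of atomic orbitals can produce the full-Heusler gap. Theorem 2, the main result, replaces it by a bond criterion that gives 100% polarisation for arbitrary shapes. Theorem 3 proves that the criterion is sharp and finds the best and worst Miller indices.

Several ideas are borrowed. Deriving a gap from local bonding alone goes back to Weaire and Thorpe [9], and the link between broken bonds and surface states to Shockley [10]. Bands centred on empty sites are known as obstructed atomic limits [11, 12]. My electron count is a one-spin version of the $18-n$ rule of intermetallic chemistry [13], and moment rules are already known for half-metallic zinc-blende surfaces [14].

The work is analytical. I have not computed the parameters of Theorems 2 and 3 for any compound, and the comparison with real surfaces uses only the moments tabulated in [3].

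## 2. Method

I use collinear one-electron theory without spin–orbit coupling, and set $E_F=0$. If zero is outside the minority spectrum, the polarisation is 100% on every atom with a non-zero majority density of states at $E_F$.

The YZ planes divide the $L2_1$ crystal into cubes of side $a/2$, labelled by $c\in\mathbb Z^3$. Each cube has an X atom at its centre and Y and Z atoms at alternate corners. Each face is crossed by one X–X bond. A sample is an arbitrary set $\Omega$ of cubes. A face is an *intact* bond if it belongs to two cubes of $\Omega$, and a *broken* bond if it belongs to one.

The *bond model* has finitely many orbitals on each X atom and one s-like orbital on each face, all orthonormal. The face orbital represents the bridging combination of orbitals from the surrounding atoms. The minority Hamiltonian is

$$H_0=\sum_{c\in\Omega}k_c+r\,\Pi,\qquad k_c=\begin{pmatrix}F&T^\dagger\\ T&D\end{pmatrix}. \tag{1}$$

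Here $F$ acts on the six faces of $c$, $D$ acts on the X orbitals, and $\Pi$ projects onto the broken bonds. The $k_c$ are related by the space group and have the site symmetry $T_d$. I take $D$ invertible with exactly three negative eigenvalues. Their $t_2$ eigenvectors are the *lone pairs*. The matrices are otherwise arbitrary.

Each cube carries half of the on-site energy $\epsilon_b$ of its bond orbitals. Thus $r=\epsilon_b/2+\delta v$, where $\delta v$ is the surface shift of a broken bond.

Let a vector $x$ have bond amplitudes $\psi$ and X amplitudes $\xi_c$. Put $\lambda_c=\xi_c+D^{-1}T\psi_c$, where $\psi_c$ collects the six faces of $c$. Completing the square gives

$$\langle x,H_0x\rangle=-Q(\psi)+r\|\Pi\psi\|^2+\sum_c\langle\lambda_c,D\lambda_c\rangle, \tag{2}$$

where $Q(\psi)=\sum_c\langle\psi_c,S\psi_c\rangle$ and $S=T^\dagger D^{-1}T-F$.

Under $T_d$ the six faces span $a_1+e+t_2$. Hence $S$ is fixed by three eigenvalues $\gamma_s,\gamma_e,\gamma_p$ and is the same on both X sublattices. For the two faces normal to axis $i$, define $u_i=(\psi_{i+}+\psi_{i-})/\sqrt2$ and $w_i=(\psi_{i+}-\psi_{i-})/\sqrt2$. Then

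$$\langle\psi_c,S\psi_c\rangle=\langle u,Gu\rangle+\gamma_p|w|^2,\qquad G_{ij}=\gamma_e\delta_{ij}+\tfrac13(\gamma_s-\gamma_e). \tag{3}$$

**Lemma 1.** *In the bulk bond model, $E_F$ lies in a gap above exactly twelve bands if and only if $\gamma_s,\gamma_e,\gamma_p>0$.*

*Proof.* The fcc cell contains six lone pairs and six bonds. By (2) and Sylvester's law of inertia, the stated property holds exactly when the $6\times6$ Bloch matrix of $Q$ is positive definite at every wave vector. Positive $\gamma$'s ensure this. Conversely, amplitudes that repeat from cube to cube have $w=0$ and arbitrary $u$, while amplitudes that alternate in sign have $u=0$ and arbitrary $w$. Both have the fcc period, so $G>0$ and $\gamma_p>0$. ∎

From now on the $\gamma$'s are positive. I also need a standard property of quasi-definite operators (see [15] for matrices), which includes the gap theorem of [8].

**Lemma 2.** *Let $H$ be bounded and Hermitian. Suppose the whole space is the sum of subspaces $\mathcal N$ and $\mathcal U$, with $H\le-\epsilon_1<0$ on $\mathcal N$ and $H\ge\epsilon_2>0$ on $\mathcal U$ as quadratic forms. Then $H$ has no spectrum in $(-\epsilon_1,\epsilon_2)$. In finite dimension it has exactly $\dim\mathcal N$ negative eigenvalues.*

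*Proof.* Take $E$ in the interval and put $\epsilon=\min(\epsilon_1+E,\epsilon_2-E)$. For $y\in\mathcal N$ and $y'\in\mathcal U$ the cross terms below cancel, so

$$\mathrm{Re}\langle y'-y,(H-E)(y'+y)\rangle\ge\epsilon(\|y\|^2+\|y'\|^2)\ge\epsilon\|y'-y\|\,\|y'+y\|.$$

Since $\mathcal N\cap\mathcal U=\{0\}$, this gives $\|(H-E)x\|\ge\epsilon\|x\|$ for all $x$. The count follows from the min–max principle. ∎

## 3. Full-Heusler Alloys

### 3.1. Character of the bulk gap

This subsection does not use the bond model and applies directly to a Kohn–Sham potential. Place the origin on a Y atom. Let $\chi_\Gamma$ and $\chi_X$ be the characters of the minority valence states at $\Gamma$ and at the X point $(2\pi/a)(0,0,1)$. With $I$ the inversion, define

$$\nu=\tfrac18\,[\chi_\Gamma(I)-\chi_X(I)].$$

Any symmetric set of atom-centred orbitals has $\nu=0$. Indeed, $I$ exchanges the two X sublattices, which therefore contribute no trace. It moves Y and Z sites by lattice vectors whose Bloch phase is 1 at both points.

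One even orbital on each X–X bond gives instead $\chi_\Gamma(I)=6$. At the X point the two bonds along $z$ have phase $+1$ and the other four have phase $-1$. Hence $\chi_X(I)=-2$ and $\nu=1$.

**Theorem 1.** *Let twelve minority valence bands of an $L2_1$ crystal be isolated by gaps. Assume that*

*(a) at $\Gamma$ they consist of $a_{1g}$, $e_g$ and three triplets, each of type $t_{2g}$ or $t_{1u}$;*

*(b) at the X point none has the symmetry $B_{1g}$ of $x^2-y^2$.*

*Then $\nu=1$.*

Assumption (a) covers both published level schemes, in which the highest triplet is $t_{1u}$ [2] or $t_{2g}$ [16]. No s, p or d orbital of an X atom contributes to $B_{1g}$ at the X point. Assumption (b) therefore says that the non-bonding minority $d_{x^2-y^2}$ state of Y is empty, as expected for Mn or Cr. I take it as an input.

*Proof.* Both points are invariant under $D_{4h}$. They are joined by the line $(0,0,\zeta)$, with group $C_{4v}$. They are also joined by the line $(\zeta,\zeta,0)$, since $(1,1,0)$ is equivalent to $(0,0,1)$. The group of this second line contains the horizontal mirror and a diagonal twofold rotation.

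Characters of isolated bands are constant along each line. Thus $\chi_\Gamma-\chi_X$ vanishes except on the classes $I$, $2S_4$ and $2C_2'$, the last being the rotations about $x$ and $y$. On these classes $A_{2g}$ has characters $(1,1,-1)$ and $B_{1g}$ has $(1,-1,1)$. Character orthogonality gives, for the multiplicities $n$,

$$\nu=[n(A_{2g})+n(B_{1g})]_\Gamma-[n(A_{2g})+n(B_{1g})]_X .$$

By (a) the first bracket is 1, the only contribution coming from $e_g$. No level in (a) contains the representation $A_2$ of $C_{4v}$, so $A_{2g}$ is absent at the X point. By (b), so is $B_{1g}$. ∎

It follows that the atomic orbitals cannot be divided into two symmetric sets whose diagonal blocks lie below and above $E_F$. If they could, Lemma 2 would keep the gap open while the coupling between the sets is switched off, and $\nu$ would vanish.

The bond model has the correct index. Its bonds and lone pairs also span $a_{1g}+e_g+2t_{2g}+t_{1u}$ at $\Gamma$, which is the content found for Co₂MnSi in [16].

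### 3.2. Spin polarisation for arbitrary shapes

I now add any further orthonormal orbitals, for example the minority d orbitals of Y or empty orbitals of an overlayer. These and the positive eigenvectors of $D$ are the *upper orbitals*.

Let $L$ be the length of the shortest maximal row of consecutive cubes of $\Omega$ parallel to a cubic axis. Every plane surface, and every staircase whose steps and kinks do not reverse direction, has $L=\infty$. Every sample has $L\ge1$. Put

$$\gamma_0=\min(\gamma_s,\gamma_e),\qquad \rho=\frac{\sqrt{\gamma_p}-\sqrt{\gamma_0}}{\sqrt{\gamma_p}+\sqrt{\gamma_0}},\qquad r_L=\sqrt{\gamma_0\gamma_p}\;\frac{1-|\rho|^L}{1+|\rho|^L}. \tag{4}$$

The threshold $r_L$ rises from $r_1=\min(\gamma_s,\gamma_e,\gamma_p)>0$ to $r_\infty=\sqrt{\gamma_0\gamma_p}$.

**Theorem 2.** *Let $\Omega$ be any sample and $H$ any bounded minority Hamiltonian such that*

*(i) on the span of the X and bond orbitals, $H\le H_0$ for some $r<r_L$;*

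*(ii) on the span of the upper orbitals, $H\ge\epsilon_2>0$.*

*Then $H$ has no spectrum in $(-\epsilon_1,\epsilon_2)$ for some $\epsilon_1>0$, so the polarisation at $E_F$ is 100%. For a finite sample, or per cell of a periodic one,*

$$N_\downarrow=9N_X-N_{XX},\qquad M=(N_e-18N_X+2N_{XX})\,\mu_B. \tag{5}$$

*Here $N_X$, $N_{XX}$ and $N_e$ count the X atoms, the intact bonds and the valence electrons.*

*Proof.* The main step is the inequality

$$Q(\psi)\ge r_L\|\Pi\psi\|^2. \tag{6}$$

Since $G\ge\gamma_0$, the form $Q$ is at least the sum, over all maximal rows in the three directions, of

$$q=\tfrac12\sum_j\left(\gamma_0|\psi_j+\psi_{j-1}|^2+\gamma_p|\psi_j-\psi_{j-1}|^2\right).$$

The $\psi_j$ are the amplitudes on the faces crossed by the row. Each broken bond is an end of exactly one row.

Consider a row of $m$ cubes and minimise $q$ with $\psi_0$ and $\psi_m$ fixed. The interior equations are

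$$(\gamma_0-\gamma_p)(\psi_{j-1}+\psi_{j+1})+2(\gamma_0+\gamma_p)\psi_j=0,$$

with even and odd solutions $\psi_j=\rho^j\pm\rho^{m-j}$ (taking $0^0=1$). Only the end terms contribute to $q$ on a solution, and

$$\tfrac12\left[(\gamma_0+\gamma_p)\psi_0+(\gamma_0-\gamma_p)\psi_1\right]=\sqrt{\gamma_0\gamma_p}\,(1\mp\rho^m).$$

The minimum is therefore a form in $(\psi_0,\psi_m)$ with eigenvalues $\sqrt{\gamma_0\gamma_p}\,(1\mp\rho^m)/(1\pm\rho^m)$. The smaller one is $r_m\ge r_L$. For a semi-infinite row the minimiser is $\psi_0\rho^j$, which gives $r_\infty|\psi_0|^2$. Infinite rows give $q\ge0$. Summing over the rows proves (6).

Now let $\mathcal N$ consist of the vectors on the X and bond orbitals for which $\psi$ is arbitrary and each $\lambda_c$ lies in the lone-pair space. Let $-d<0$ be the lone-pair eigenvalue of $D$. Using (i), (2), (6) and $Q(\psi)\ge r_1\|\psi\|^2$, I obtain for $x\in\mathcal N$

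$$\langle x,Hx\rangle\le-\left(1-\frac{\max(r,0)}{r_L}\right)r_1\|\psi\|^2-d\|\lambda\|^2\le-\epsilon_1\|x\|^2 .$$

The last step holds because $x$ is a bounded linear function of $(\psi,\lambda)$.

Let $\mathcal U$ be the span of the upper orbitals. Given any vector, choose $\psi$ to match its bond components and then $\lambda$ to match its lone-pair components. The remainder lies in $\mathcal U$, so Lemma 2 applies.

Finally, there are $6N_X-N_{XX}$ bonds and $3N_X$ lone pairs, so $\dim\mathcal N=9N_X-N_{XX}$. In the periodic case the same count holds at each wave vector. Equation (5) follows from $M=(N_e-2N_\downarrow)\mu_B$. ∎

The hopping from the additional orbitals to the bonds and lone pairs appears in neither hypothesis. It may have any strength, range and disorder. The Y levels may also be disordered, provided (ii) holds. Direct hopping between X atoms and non-uniform surface potentials are allowed through the inequality in (i).

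If $r<r_1$, the conclusion holds for all shapes, including islands, pits and X vacancies. In the bond model with $\epsilon_b\le0$ and no surface shift, $r\le0$. Breaking bonds then never destroys the half-metallicity by itself.

### 3.3. Dependence on the orientation

For the bond model the question can be settled in both directions. Let $\mathbf n=(h,k,l)\neq0$ be integers with $0\le h\le k\le l$, and let $\Omega=\{c:\mathbf n\cdot c\le0\}$. Denote by $W_{\mathbf n}$ the set of $r$ for which $E_F$ lies in the spectrum of $H_0$. Its smallest and largest elements are $r_-(\mathbf n)$ and $r_+(\mathbf n)$.

**Theorem 3.** *For the three low-index surfaces, $r_-=\sqrt{\gamma_p\alpha}$ and $r_+=\sqrt{\gamma_p\beta}$, with $\alpha$ and $\beta$ given in table 1. The set $W_{001}$ is the whole interval between its end points. For every orientation,*

$$r_-(111)\le r_-(\mathbf n)\le r_-(001)\le r_+(001)\le r_+(\mathbf n)\le r_+(111). \tag{7}$$

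*The second and fourth inequalities are strict if $\gamma_s\ne\gamma_e$ and $\mathbf n$ is not along a cubic axis.*

**Table 1.** Coefficients of the exact thresholds.

| Surface | $\alpha$ | $\beta$ |
|---|---|---|
| (001) | $3/(\gamma_s^{-1}+2\gamma_e^{-1})$ | $(\gamma_s+2\gamma_e)/3$ |
| (110) | $\min\{\gamma_e,\ 3/(2\gamma_s^{-1}+\gamma_e^{-1})\}$ | $\max\{\gamma_e,\ (2\gamma_s+\gamma_e)/3\}$ |
| (111) | $\min\{\gamma_s,\gamma_e\}$ | $\max\{\gamma_s,\gamma_e\}$ |

*Proof. Reduction to the broken bonds.* Define a bounded operator $\Lambda$ by

$$\langle\phi,\Lambda\phi\rangle=\min\{Q(\psi):\Pi\psi=\phi\}.$$

Both $D$ and the restriction of $Q$ to the intact bonds have bounded inverses. Eliminating them in (2) shows that $H_0$ is invertible exactly when $r-\Lambda$ is. Thus $W_{\mathbf n}$ is the spectrum of $\Lambda$, and $r_-=\inf Q(\psi)/\|\Pi\psi\|^2$.

*Lower bound on $r_-$.* Let $P$ project onto the axes with $n_i>0$. In each cube $|\psi_{i+}|^2-|\psi_{i-}|^2=2\,\mathrm{Re}\,\bar u_iw_i$. The sums along rows telescope, giving

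$$\|\Pi\psi\|^2=2\,\mathrm{Re}\sum_c\langle Pu,w\rangle. \tag{8}$$

Put $\alpha=\min\langle u,Gu\rangle/|Pu|^2=1/\|PG^{-1}P\|$. Diagonalising $PG^{-1}P$ gives the values in table 1. Since

$$\alpha|Pu|^2+\gamma_p|w|^2\ge2\sqrt{\gamma_p\alpha}\,|Pu|\,|w|,$$

equations (3) and (8) imply $r_-(\mathbf n)\ge\sqrt{\gamma_p\alpha}\ge\sqrt{\gamma_p\gamma_0}$.

*Upper bound on $r_-$.* Choose $\kappa>0$ and $\mu_i=\pm e^{\kappa n_i}$, with the plus sign whenever $n_i=0$. Put $g(c)=\prod_i\mu_i^{c_i}$ and $t_i=(\mu_i-1)/(\mu_i+1)$. Thus $t_i$ is $\tanh(\kappa n_i/2)$ for the plus sign and $\coth(\kappa n_i/2)$ for the minus sign. For $v\in\mathbb R^3$ set

$$\psi_{i\pm}(c)=g(c)\,v_i\,(1\pm t_i)/\sqrt2 .$$

The two values assigned to a shared face agree, because $1+t_i=\mu_i(1-t_i)$. In each cube $u_i=gv_i$ and $w_i=gt_iv_i$.

This function decays into the crystal and is periodic along the surface up to sign. Cut it off at lateral radius $R$. The sums in $Q$ and in (8) then grow as $R^2$, with errors of order $R$. Hence

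$$r_-(\mathbf n)\le\frac{\langle v,Gv\rangle+\gamma_p\sum_it_i^2v_i^2}{2\sum_it_iv_i^2}. \tag{9}$$

For a low-index surface the non-zero $t_i$ can take any common positive value, with 1 obtained as $\kappa\to\infty$. Choose the value $\sqrt{\alpha/\gamma_p}$, and let $v$ be the minimiser that defines $\alpha$. Then (9) equals the lower bound.

For general $\mathbf n$, put $\tau=\sqrt{\alpha_{001}/\gamma_p}$ and $v=\alpha_{001}G^{-1}e_3$. Then

$$v_3=1,\qquad\langle v,Gv\rangle=\gamma_p\tau^2,\qquad v_1=v_2=\tfrac13\alpha_{001}(\gamma_s^{-1}-\gamma_e^{-1}).$$

Choose $\kappa$ and the sign of $\mu_3$ so that $t_3=\tau$, again as a limit if $\tau=1$. Take $\mu_1,\mu_2>0$. Then $0\le t_1,t_2\le\tau$: for $\tau<1$ this follows from $h,k\le l$, and for $\tau\ge1$ from $\tanh\le1$.

The numerator of (9) minus $\gamma_p\tau$ times its denominator is

$$\gamma_p\sum_{i=1,2}t_i(t_i-2\tau)v_i^2\le0 .$$

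Therefore $r_-(\mathbf n)\le\gamma_p\tau=r_-(001)$. The inequality is strict if $k>0$ and $\gamma_s\neq\gamma_e$.

*Duality for $r_+$.* Let $\psi$ be the minimiser with boundary values $\phi$. On an intact face $f$, the values $(S\psi_c)_f$ from the two adjacent cubes sum to zero. On a broken face, $(S\psi_c)_f=(\Lambda\phi)_f$.

With $\sigma_c=(-1)^{c_1+c_2+c_3}$, the amplitudes $\psi'_f=\sigma_c(S\psi_c)_f$ are therefore well defined. Moreover $S^{-1}\psi'_c=\sigma_c\psi_c$, and these values also cancel on every intact face. So $\psi'$ is a minimiser for the model with $S^{-1}$ in place of $S$. The boundary operator of that model satisfies $\Lambda'\sigma\Lambda=\sigma$, that is, $\Lambda'=\sigma\Lambda^{-1}\sigma$. Consequently

$$r_+(\mathbf n;\gamma_s,\gamma_e,\gamma_p)=1/r_-(\mathbf n;\gamma_s^{-1},\gamma_e^{-1},\gamma_p^{-1}).$$

This gives $\beta=\|PGP\|$ and the remaining inequalities in (7).

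*The (001) interval.* Here $Q$ has a square lateral cell with one broken bond. Thus $\Lambda$ is a continuous scalar function of the lateral wave vector, and its range is an interval. ∎

Since $r_-(111)=r_\infty$, this constant in Theorem 2 cannot be increased. Neither can $r_1$, because a single cube has $\Lambda=S$. If $r$ is low enough to fill all broken bonds on (111), it fills them on every plane and every staircase with $L=\infty$. Half-metallicity on (001) carries no such guarantee.

When $r$ lies above the spectrum of $\Lambda$, the gap reopens. The operator $r-\Lambda$ has then changed sign, and there is one minority electron fewer per broken bond.

### 3.4. Magnetic moments

Equation (5) contains no model parameter and can be compared with published results. Consider a (001) film with $n$ Co layers, $n-1$ inner YZ layers and two outer layers. Per surface cell, $N_X=2n$ and $N_{XX}=6n-2$, so $N_\downarrow=12n+2$.

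Let $z$ and $m$ be the valence and moment of a bulk YZ layer, with moments in units of $\mu_B$. Let $z_s$ be the valence of an outer layer, and $m_s$ its moment plus any change induced below it. Then

$$N_e=nZ_t-z+2z_s,\qquad M=n(Z_t-24)-m+2m_s,$$

and (5) becomes

$$m_s=z_s-2-\tfrac12(z-m). \tag{10}$$

In table 2 I compare this with table 3 of [3]. The published $m_s$ is the sum over the two outer layers minus the moment of a bulk Co layer. It omits deeper layers, and the underlying method has normalisation errors of about 0.05 $\mu_B$ per formula unit [2].

**Table 2.** YZ terminated (001) surfaces, for which $z_s=z$. The excess of minority electrons per surface cell is half the difference between the two values of $m_s$.

| Compound | $z$ | $m$ | $m_s$ from (10) | $m_s$ from [3] | Excess | Polarisation [3] |
|---|---|---|---|---|---|---|
| Co₂CrAl | 9 | 1.44 | 3.22 | 3.10 | 0.06 | 84% |
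| Co₂MnGe | 11 | 2.98 | 4.99 | 3.51 | 0.74 | −6% |
| Co₂MnSi | 11 | 2.90 | 4.95 | 3.29 | 0.83 | near zero |

The doubling of the Cr moment at the surface is close to what filled broken bonds require. MnGe and MnSi would need almost 5 $\mu_B$ on one Mn atom, the limit for a d shell, and they hold about 0.8 extra minority electrons instead. Hypothesis (ii) alone implies $N_\downarrow\le9N_X-N_{XX}$ by min–max, so these two surfaces violate (ii). This agrees with the Mn-derived surface state reported in [3].

For the pure Mn termination of Co₂MnSi, $z_s=14$. Equation (10) then requires 7.95 $\mu_B$, or about 4 $\mu_B$ on each of two Mn atoms. This is an ordinary value for surface Mn, consistent with the half-metallicity found in [5].

The Co terminations correspond to $z_s=0$. They would need a change of moment of about $-6\,\mu_B$ with filled broken bonds, or about $-2\,\mu_B$ with empty ones. The published changes lie between $+0.25$ and $+0.71\,\mu_B$, far from both.

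The count thus singles out the one nearly half-metallic surface among the six full-Heusler surfaces of [3]. This is a consistency check and does not establish (i) and (ii) for that surface.

## 4. Half-Heusler Alloys

The $C1_b$ structure is the sample in which every second cube is occupied. All bonds are broken, so $L=1$ and $N_{XX}=0$. Theorem 2 applies for $r<r_1$, and (5) gives the rule $M=Z_t-18$. The same threshold covers every surface and every distribution of additional X atoms over the vacant sites. Each added atom creates six intact bonds, so bulk X$_{1+x}$YZ has $9+3x$ minority electrons per formula unit under the hypotheses of the theorem.

For MnSb terminated NiMnSb(001), (5) would require $m_s=12-(12-3.64)/2=7.82$, whereas table 1 of [3] gives 3.88. This surface binds about two additional minority electrons per cell. It violates (ii), so its polarisation of 38% does not conflict with the theorem.

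## 5. Summary

I have proved a criterion for 100% spin polarisation that covers Heusler surfaces of every orientation and roughness. The upper orbitals must stay above the Fermi level, and the broken bonds must lie below the threshold (4). The bond orbitals are motivated by the index $\nu=1$, which rules out an ionic origin of the full-Heusler gap. In the bond model the threshold is sharp, and (001) and (111) are the two extremes among all Miller indices. The rule $M=N_e-18N_X+2N_{XX}$ contains both bulk Slater–Pauling rules and accounts for the large moment of CrAl terminated Co₂CrAl.

Theorem 3 is specific to the bond model, which omits direct hopping between X atoms. Theorem 2 is more general, but whether a given self-consistent surface potential satisfies it must still be calculated. Spin–orbit coupling and spin-flip many-body states [17] are outside this treatment.

## References

[1] de Groot R A, Mueller F M, van Engen P G and Buschow K H J 1983 *Phys. Rev. Lett.* **50** 2024

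[2] Galanakis I, Dederichs P H and Papanikolaou N 2002 *Phys. Rev. B* **66** 174429

[3] Galanakis I 2002 *J. Phys.: Condens. Matter* **14** 6329

[4] Herran J, Carlile R, Kharel P and Lukashev P 2019 *J. Phys.: Condens. Matter* **31** 495801

[5] Hashemifar S J, Kratzer P and Scheffler M 2005 *Phys. Rev. Lett.* **94** 096402

[6] de Wijs G A and de Groot R A 2001 *Phys. Rev. B* **64** 020402

[7] Jourdan M *et al.* 2014 *Nat. Commun.* **5** 3974

[8] Butler W H, Mewes C K A, Liu C and Xu T 2011 arXiv:1103.3855

[9] Weaire D and Thorpe M F 1971 *Phys. Rev. B* **4** 2508

[10] Shockley W 1939 *Phys. Rev.* **56** 317

[11] Bradlyn B *et al.* 2017 *Nature* **547** 298

[12] Xu Y *et al.* 2021 arXiv:2106.10276

[13] Yannello V J and Fredrickson D C 2015 *Inorg. Chem.* **54** 11385

[14] Mavropoulos Ph and Galanakis I 2006 arXiv:cond-mat/0611006

[15] Vanderbei R J 1995 *SIAM J. Optim.* **5** 100

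[16] Nawa K and Miura Y 2019 arXiv:1903.00180

[17] Katsnelson M I, Irkhin V Yu, Chioncel L, Lichtenstein A I and de Groot R A 2008 *Rev. Mod. Phys.* **80** 315
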